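\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}

\begin{document}

\title{A Short Construction of an Immersed $S^2$ Self-Shrinker}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Drugan's theorem that $\RR^3$ contains a self-shrinking sphere which is immersed but not embedded.
\end{abstract}

\maketitle

\section{Introduction}

A surface $F: M \to \RR^3$ with induced metric $g$ is called a self-shrinker when
\begin{equation}
\label{ss}
\Delta_g F = -\frac12 F^\perp,
\end{equation}
where $F^\perp$ denotes the normal part of the position vector. Such surfaces move by dilations under mean curvature flow, and they model its type I singularities~\cite{Hu}. The basic examples are the plane, the cylinder of radius $\sqrt2$, and the sphere of radius $2$. The purpose of this paper is to give a short proof of the following theorem of Drugan~\cite{D}.

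\begin{theorem}
\label{thm:1}
Equation~\eqref{ss} is satisfied by a smooth immersion $F: S^2 \to \RR^3$ that is not an embedding.
\end{theorem}

Angenent~\cite{A} used a shooting method to find a self-shrinking torus of revolution, and he observed an immersed sphere numerically. Drugan proved Theorem~\ref{thm:1} by shooting from the axis of rotation. His proof is outlined in the survey~\cite{DLN}, and Li and Wei~\cite{LW} adapted it to $\lambda$-hypersurfaces. Through a more extensive study of the same differential equation, Drugan and Kleene~\cite{DK} obtained infinitely many immersed spheres. In the opposite direction, Brendle~\cite{B} proved that an embedded self-shrinking sphere in $\RR^3$ is round.

We look for a unit speed curve $(x(s),z(s))$ in the half-plane $x>0$ and rotate it about the $z$-axis. Write its tangent as $(\cos\theta,-\sin\theta)$, so that $\theta$ increases when the curve turns clockwise. For the normal $(\sin\theta,\cos\theta)$, the principal curvatures of the surface are $\kappa=\dot\theta$ and $\sin\theta/x$, and~\eqref{ss} says that their sum is $\frac12(x\sin\theta+z\cos\theta)$. Thus~\eqref{ss} is equivalent to
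\begin{equation}
\label{ode}
\dot x=\cos\theta, \qquad \dot z=-\sin\theta, \qquad \dot\theta=\kappa=a(x)\sin\theta+\frac z2\cos\theta,
\end{equation}
where $a(x)=\frac x2-\frac1x$. The function $a$ is increasing and vanishes at $\sqrt2$.

The curve starts horizontally from $(0,b)$. Its first branch moves away from the axis until $\theta=\pi/2$, and its second branch heads back. We will find a height $b$ for which the second branch ends on the $x$-axis with $\theta=3\pi/2$. Reflection across the $x$-axis then completes the curve.

This plan is Drugan's, and it follows the continuity argument of~\cite{A}. What we simplify is the analysis of the two branches. In~\cite{D} it uses Wang's Bernstein theorem~\cite{W}, barriers at both vertical tangents, comparison arguments involving up to four derivatives, and explicit estimates for the first turning point as $b\to0$. We need none of these, and we do not recover the explicit estimates. Instead we rely on two identities. With $w=xe^{-(x^2+z^2)/4}$, they are
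\begin{align}
\frac{d}{ds}(w\kappa)&=\frac{w}{x^2}\sin\theta\cos\theta, \label{mono}\\
\frac{d}{ds}\big(\theta+a(x)z\big)&=\Big(1+\frac1{x^2}\Big)z\,\dot x. \label{area}
\end{align}
In Section~\ref{first}, we use~\eqref{mono} to prove one lemma that produces both vertical tangents. In Section~\ref{second}, we use~\eqref{area} to bound the area between the branches. For small $b$ this region is convex and long, so it must be thin. The second branch is then close to the $x$-axis, and this forces it to cross. Section~\ref{closing} contains the continuity argument, and the appendix treats the singular initial value problem. Beyond this, only the standard existence, uniqueness and continuous dependence theorems for ordinary differential equations are used.

Neither identity is new. The first is an arclength form of the third-order equation used in~\cite{D}, and an equivalent formula appears in the work of Perdomo and Wei~\cite[(3.1)]{PW}. Its counterpart for shrinking plane curves is the first integral of Abresch and Langer~\cite{AL}. The second is a form of the Gauss--Bonnet formula for Angenent's metric $w^2(dx^2+dz^2)$, which Drugan and Kleene~\cite{DK} introduced as a tool for controlling these curves. Crossing statements like Lemma~\ref{cross} were obtained by a limiting argument in~\cite{A} and by comparison in~\cite{D,DK}. Lemma~\ref{low} is an integrated version of the estimate in~\cite[Claim 5.1]{D}.

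\section{The First Branch}
\label{first}

We first collect some facts about~\eqref{ode} and define the curves $\Gamma_b$. We then follow $\Gamma_b$ to its first vertical tangent and consider what happens when $b$ is small.

\subsection{The equation and the curves $\Gamma_b$}

Since $a'=\frac12+\frac1{x^2}$, equation~\eqref{ode} gives
$$\frac{\dot w}{w}=-a\cos\theta+\frac z2\sin\theta, \qquad \dot\kappa=\frac{\sin\theta\cos\theta}{x^2}-\frac{\dot w}{w}\kappa, \qquad \dot\theta+a\dot z=\frac z2\dot x.$$
The identities~\eqref{mono} and~\eqref{area} follow at once. Because the speed is $1$, a solution can cease to exist at a finite time only if $x\to0$.

An arc on which $\cos\theta\ne0$ is a graph $z=f(x)$ with $f'=-\tan\theta$ and $f''=-\kappa/\cos^3\theta$. For such arcs,~\eqref{ode} is equivalent to
\begin{equation}
\label{graph}
f''=\big(1+(f')^2\big)\Big(af'-\frac12 f\Big).
\end{equation}

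If $z=\cos\theta=0$ at a time $s_0$, then the solution is symmetric about the $x$-axis:
\begin{equation}
\label{reflect}
(x,z,\theta)(s_0+s)=\big(x(s_0-s),\,-z(s_0-s),\,2\theta(s_0)-\theta(s_0-s)\big).
\end{equation}
Indeed, both sides solve~\eqref{ode}, and they agree at $s=0$.

The next proposition is proved in the appendix.

\begin{proposition}
\label{start}
There are $\varepsilon>0$ and even analytic functions $\gamma_b$ on $(-\varepsilon,\varepsilon)$, $b\in[0,2]$, which solve~\eqref{graph} for $x>0$ and satisfy $\gamma_b(0)=b$ and $\gamma_b''(0)=-b/4$. Both $\gamma_b(x)$ and $\gamma_b'(x)$ are continuous in $(b,x)$. Moreover, $\gamma_0=0$ and $\gamma_2=\sqrt{4-x^2}$.
\end{proposition}

Parametrize the graph of $\gamma_b$ by arclength from $(0,b)$, with $\theta(0)=0$, and let $\Gamma_b$ be its maximal continuation in $x>0$ as a solution of~\eqref{ode}. It depends continuously on $b$ on compact intervals of existence.

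\subsection{The first vertical tangent}

\begin{lemma}
\label{quarter}
Suppose a solution of~\eqref{ode} has $\kappa>0$ and $k\pi\le\theta<k\pi+\pi/2$ at a time $s_0$, where $k$ is an integer. Then it continues in $x>0$ to a time $s_1$ at which $\theta=k\pi+\pi/2$, and $\kappa>0$ on $[s_0,s_1]$.
\end{lemma}

\begin{proof}
Let $[s_0,s_1)$ be the largest interval on which the solution exists with $\kappa>0$ and $\theta<k\pi+\pi/2$. There $\sin\theta\cos\theta\ge0$, so~\eqref{mono} gives $w\kappa\ge c$ for a constant $c>0$. Since $w\le\min(1,x)$, we have
$$\dot\theta\ge c \qquad\text{and}\qquad \dot\theta\ge\frac cx\ge c\,\Big|\frac{d}{ds}\log x\Big|.$$
The angle increases by at most $\pi/2$, so $s_1$ is finite and $\log x$ is bounded. Hence the solution extends past $s_1$, and $\kappa(s_1)\ge c$. By maximality, $\theta(s_1)=k\pi+\pi/2$.
\end{proof}

Let $b\in(0,2]$. The initial curvature of $\Gamma_b$ is $b/4$, so the lemma applies with $k=0$ and any small $s_0>0$. Thus $\theta$ reaches $\pi/2$ at a time $s_*$ and a point $(x_*,z_*)$, and $\kappa>0$ on $[0,s_*]$. We call this arc the \emph{first branch}. It is the graph of a decreasing concave function on $[0,x_*]$, still denoted by $\gamma_b$, which is a maximal solution of~\eqref{graph} on $(0,x_*)$. Since $\dot\theta(s_*)=a(x_*)$ is positive, $x_*>\sqrt2$, and $s_*$, $x_*$, $z_*$ are continuous in $b$.

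\subsection{Solutions near the plane}

\begin{lemma}
\label{cross}
There is $\eta>0$ with the following property. If a maximal solution $f\not\equiv0$ of~\eqref{graph} is defined on $[2,3]$ and satisfies $|f|\le\eta$ there, then $f$ takes both signs on its domain.
\end{lemma}

\begin{proof}
Suppose not. As~\eqref{graph} is invariant under $f\mapsto-f$, there are maximal solutions $f_j\ge0$, $f_j\not\equiv0$, tending to $0$ uniformly on $[2,3]$. The mean value theorem gives $\xi_j\in[2,3]$ with $\lambda_j=|f_j(\xi_j)|+|f_j'(\xi_j)|\to0$, and $\lambda_j>0$ by uniqueness. The functions $u_j=f_j/\lambda_j$ satisfy
$$u_j''=\big(1+\lambda_j^2(u_j')^2\big)\Big(au_j'-\frac12u_j\Big), \qquad |u_j(\xi_j)|+|u_j'(\xi_j)|=1.$$
Solutions of the linear equation $u''=au'-\frac12u$ exist on all of $(0,\infty)$. By continuous dependence on initial data and parameters, a subsequence of the $u_j$ is eventually defined on each compact subinterval of $(0,\infty)$ and converges to such a solution $u$, with $u\ge0$ and $u\not\equiv0$.

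Put $\rho(x)=xe^{-x^2/4}$, so that $\rho'=-a\rho$, and use the variable $t=\int_1^x d\xi/\rho(\xi)$. The integral diverges at both $0$ and $\infty$, so $t$ ranges over $\RR$. We have
$$\frac{d^2u}{dt^2}=\rho\,(\rho u')'=-\frac12\rho^2u\le0.$$
A non-negative concave function on $\RR$ is constant. The equation then gives $u\equiv0$, a contradiction.
\end{proof}

\begin{claim}
\label{small}
As $b\to0$, we have $x_*\to\infty$, and $\gamma_b\to0$ uniformly on $[2,3]$. For all small $b>0$, we have $z_*<0$.
\end{claim}

\begin{proof}
The solution $\gamma_0=0$ of~\eqref{graph} exists on $(0,\infty)$, so the two limits follow from continuous dependence. By Lemma~\ref{cross}, the decreasing function $\gamma_b$ takes a negative value when $b$ is small.
\end{proof}

\section{The Second Branch}
\label{second}

The \emph{second branch} of $\Gamma_b$ is the maximal arc immediately after $s_*$ on which $\pi/2<\theta<3\pi/2$. It is non-empty because $\kappa(s_*)>0$. It is the graph, traversed from right to left, of a maximal solution $\beta_b$ of~\eqref{graph}, and we set $\beta_b(x_*)=z_*$. In this section we give a criterion for this branch to end at a second vertical tangent, and we show that for small $b$ it does so above the $x$-axis.

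\subsection{The second vertical tangent}

We say that $\Gamma_b$ \emph{curls} if $\theta$ reaches $3\pi/2$ at a time $s_{**}$ and $\kappa>0$ on $[0,s_{**}]$. In that case we write $(x_{**},z_{**})$ for the point at time $s_{**}$, and $(x_m,z_m)$ for the point at the time $s_m<s_{**}$ when $\theta=\pi$. At these points $\kappa$ equals $-a(x_{**})$ and $-z_m/2$, so
$$x_{**}<\sqrt2 \qquad\text{and}\qquad z_m<0.$$
Recall that $\kappa>0$ on every first branch. By continuous dependence and $\dot\theta(s_{**})>0$, the set of $b$ for which $\Gamma_b$ curls is therefore open in $(0,2]$, and $z_{**}$ is continuous on it.

\begin{lemma}
\label{curl}
If $z_*\le0$ and $\theta=\pi$ somewhere on the second branch, then $\Gamma_b$ curls and $z_*<0$.
\end{lemma}

\begin{proof}
Let $s_m$ be the first time at which $\theta=\pi$. On $(s_*,s_m)$ we have $\pi/2<\theta<\pi$, so $z$ and, by~\eqref{mono}, $w\kappa$ are strictly decreasing. The first fact gives $\kappa(s_m)=-z(s_m)/2>0$, and the second then gives $\kappa>0$ on $[s_*,s_m]$. By Lemma~\ref{quarter} with $k=1$, the curve curls. If $z_*$ were $0$, then by~\eqref{reflect} the curve would end on the $z$-axis at time $2s_*$, with $\theta<\pi$ at all earlier times. Hence $z_*<0$.
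\end{proof}

The following estimate will keep our curves away from the $z$-axis.

\begin{lemma}
\label{low}
If $\Gamma_b$ curls and $z_{**}>0$, then $-a(x_m)\,|z_m|\le\pi/2$.
\end{lemma}

\begin{proof}
Consider the arc on which $z$ rises from $z_m$ to $0$. There $\pi\le\theta\le3\pi/2$, so $z\cos\theta\ge0$, $\dot z\ge0$, and $x\le x_m$. By~\eqref{ode},
$$\dot\theta\ge-a(x)\dot z\ge-a(x_m)\dot z.$$
Integrating over the arc proves the lemma.
\end{proof}

\subsection{The second branch for small $b$}

\begin{proposition}
\label{above}
For all small $b>0$, the curve $\Gamma_b$ curls and $z_*<0<z_{**}$.
\end{proposition}

\begin{proof}
By Claim~\ref{small}, we may assume $z_*<0$. We first check that the second branch reaches the line $x=\sqrt2$, with $\kappa>0$ up to and including that point. If $\theta=\pi$ somewhere on the branch, this follows from Lemma~\ref{curl} and $x_{**}<\sqrt2$. Otherwise $\pi/2<\theta<\pi$ and $z<0$ on the whole branch, and~\eqref{ode} shows that $\kappa>0$ wherever $x\ge\sqrt2$. As long as $x\ge\sqrt2$, the velocity $\dot x=\cos\theta$ is then negative and decreasing, so the branch continues and meets the line in finite time.

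It follows that $\beta_b$ is convex on $[\sqrt2,x_*]$, so $h=\gamma_b-\beta_b$ is concave there. On the line $x=\sqrt2$ we have $\kappa=\frac z2\cos\theta$, and hence $\beta_b(\sqrt2)<0<\gamma_b(\sqrt2)$. Since $h(x_*)=0$, concavity gives $h\ge0$.

Now integrate~\eqref{area} between these two crossings of the line $x=\sqrt2$. The term $a(x)z$ vanishes at both ends, and $\theta$ increases by less than $3\pi/2$. Therefore
$$\frac{3\pi}{2}>\int_{\sqrt2}^{x_*}\Big(1+\frac1{x^2}\Big)h\,dx\ge\frac12\big(x_*-\sqrt2\big)\max h.$$
The last step holds because the region under the graph of $h$ contains a triangle with base $[\sqrt2,x_*]$ and height $\max h$.

By Claim~\ref{small}, we conclude that $\max h\to0$ as $b\to0$, and so $\beta_b=\gamma_b-h\to0$ uniformly on $[2,3]$. For small $b$, Lemma~\ref{cross} shows that $\beta_b$ takes a positive value. The branch starts at height $z_*<0$, so it rises somewhere, and $\theta$ passes through $\pi$. By Lemma~\ref{curl}, the curve curls. Finally, $z$ is negative on $[s_*,s_m]$ and increasing on $[s_m,s_{**}]$, so $z_{**}>0$.
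\end{proof}

\section{The Immersed Sphere}
\label{closing}

We now vary the initial height. The set
$$G=\{\,b\in(0,2] \,:\, \Gamma_b \text{ curls and } z_*<0<z_{**}\,\}$$
is open in $(0,2]$, and it contains all small $b$ by Proposition~\ref{above}. It does not contain $2$, since $\Gamma_2$ is a semicircle with $z_*=0$. Thus $(0,2]\setminus G$ has a least element $b_0$. By continuity, $\Gamma_{b_0}$ has $z_*\le0$.

\begin{claim}
\label{limit}
The second branch of $\Gamma_{b_0}$ contains a point where $\theta=\pi$.
\end{claim}

\begin{proof}
Fix a time $\sigma$ slightly after the first vertical tangent of $\Gamma_{b_0}$, so that $\pi/2<\theta(\sigma)<\pi$ and $z(\sigma)<0$. There is $c>0$ such that, for all $b<b_0$ close to $b_0$, the curve $\Gamma_b$ satisfies
$$\frac\pi2<\theta(\sigma)<\pi, \qquad \cos\theta(\sigma)\le-c, \qquad z(\sigma)\le-c, \qquad x(\sigma)\le\frac1c.$$
These $b$ lie in $G$, so $\theta$ increases to $\pi$ on $[\sigma,s_m]$. On this interval $\dot x\le-c$ and $\dot z\le0$, which gives $s_m\le\sigma+c^{-2}$ and $z_m\le-c$. By Lemma~\ref{low}, $-a(x_m)\le\pi/(2c)$. Since $-a(x)\to\infty$ as $x\to0$, there is $c'>0$, independent of $b$, such that $x\ge x_m\ge c'$ on $[\sigma,s_m]$.

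Let $b$ increase to $b_0$ along a sequence for which $s_m$ has a limit $S$. By continuous dependence, $\Gamma_{b_0}$ satisfies $x\ge c'$ at all times in $[\sigma,S)$ at which it is defined, so it is defined past $S$. Passing to the limit, its angle $\theta$ is non-decreasing on $[0,S]$ and $\theta(S)=\pi$. In particular, this point lies on the second branch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Claim~\ref{limit} and Lemma~\ref{curl}, the curve $\Gamma_{b_0}$ curls and has $z_*<0$. By continuity $z_{**}\ge0$, and since $b_0\notin G$, we must have $z_{**}=0$. Applying~\eqref{reflect} at $s_{**}$, we see that $\Gamma_{b_0}$ is symmetric about the $x$-axis. It runs from $(0,b_0)$ at time $0$ to $(0,-b_0)$ at time $2s_{**}$, and it lies in $x>0$ in between.

Near its ends, the curve is the graph of $\pm\gamma_{b_0}$, an analytic function of $x^2$. Hence
$$F(s,\varphi)=\big(x(s)\cos\varphi,\;x(s)\sin\varphi,\;z(s)\big), \qquad 0\le s\le2s_{**},$$
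closes up smoothly at both poles and defines an immersion of $S^2$. It satisfies~\eqref{ss} away from the poles by~\eqref{ode}, and at the poles by continuity.

Since $z_*<0<b_0$, the first branch crosses the $x$-axis at a time $s_1\in(0,s_*)$, with $0<\theta(s_1)<\pi/2$. By symmetry, the curve passes through the same point at time $2s_{**}-s_1$ with a different tangent line. The surface therefore intersects itself transversally along a circle, and $F$ is not an embedding.
\end{proof}

\begin{remark}
Like the proof in~\cite{D}, this one also gives a non-embedded $S^n$ self-shrinker in $\RR^{n+1}$ for every $n\ge2$. Take $a=\frac x2-\frac{n-1}{x}$, $\rho=x^{n-1}e^{-x^2/4}$, and $w=\rho e^{-z^2/4}\le C_n\min(1,x)$. In~\eqref{mono} and~\eqref{area}, $1/x^2$ becomes $(n-1)/x^2$. The radii $\sqrt2$ and $2$ become $\sqrt{2(n-1)}$ and $\sqrt{2n}$, the interval $[2,3]$ becomes $[\sqrt{2n},\sqrt{2n}+1]$, and the initial curvature is $b/(2n)$. In the appendix, the weight $t$ becomes $t^{n-1}$ and the bound on $|f|$ becomes $\sqrt{2n}+1$.
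\end{remark}

\section{Appendix: Starting from the Axis}

We prove Proposition~\ref{start} by the usual contraction argument. On a graph $z=f(x)$ traversed from left to right, put $v=\sin\theta$. Then $v'=\kappa$, and with $\rho=xe^{-x^2/4}$, equation~\eqref{graph} becomes
$$f'=-\frac{v}{\sqrt{1-v^2}}, \qquad (\rho v)'=\frac12\rho f\sqrt{1-v^2}.$$
Integrating from $0$, with $f(0)=b$, gives the fixed point problem
\begin{align*}
f(x)&=b-x\int_0^1\frac{v(tx)}{\sqrt{1-v(tx)^2}}\,dt,\\
v(x)&=\frac x2\int_0^1 t\,e^{(1-t^2)x^2/4}f(tx)\sqrt{1-v(tx)^2}\,dt.
\end{align*}
For $\varepsilon\le1$, consider the pairs $(f,v)$ of holomorphic functions on the disc $|x|<\varepsilon$, real for real $x$, with $f$ even, $v$ odd, $|f|\le3$, and $|v|\le\frac12$. They form a complete metric space under the supremum norm.

Both integrands are bounded and Lipschitz in $(f,v)$ with absolute constants, and both integrals are multiplied by $x$. For small $\varepsilon$, the right-hand sides therefore define a contraction of this space, uniformly in $b\in[0,2]$. Its fixed point $(\gamma_b,v_b)$ is continuous in $b$, and so is $\gamma_b'=-v_b/\sqrt{1-v_b^2}$. The second equation gives $v_b'(0)=b/4$, so $\gamma_b''(0)=-b/4$. Finally, the plane $(0,0)$ and the sphere $(\sqrt{4-x^2},x/2)$ are fixed points for $b=0$ and $b=2$, which identifies $\gamma_0$ and $\gamma_2$. \qed

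\begin{thebibliography}{99}

\bibitem{AL} U. Abresch and J. Langer, \emph{The normalized curve shortening flow and homothetic solutions}, J. Differential Geom. \textbf{23} (1986), 175--196.

\bibitem{A} S. B. Angenent, \emph{Shrinking doughnuts}, Nonlinear diffusion equations and their equilibrium states, 3 (Gregynog, 1989), Birkh\"auser, Boston, 1992, pp.~21--38.

\bibitem{B} S. Brendle, \emph{Embedded self-similar shrinkers of genus $0$}, Ann. of Math. (2) \textbf{183} (2016), 715--728.

\bibitem{D} G. Drugan, \emph{An immersed $S^2$ self-shrinker}, Trans. Amer. Math. Soc. \textbf{367} (2015), 3139--3159. Numbering refers to arXiv:1304.0032.

\bibitem{DK} G. Drugan and S. J. Kleene, \emph{Immersed self-shrinkers}, Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1306.2383.

\bibitem{DLN} G. Drugan, H. Lee, and X. H. Nguyen, \emph{A survey of closed self-shrinkers with symmetry}, Results Math. \textbf{73} (2018); arXiv:1708.09113.

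\bibitem{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{LW} Z. Li and G. Wei, \emph{An immersed $S^n$ $\lambda$-hypersurface}, arXiv:2204.11390.

\bibitem{PW} O. Perdomo and G. Wei, \emph{Kleene--M{\o}ller's conjecture on compact embedded rotational self-shrinker}, arXiv:2612.03285.

\bibitem{W} L. Wang, \emph{A Bernstein type theorem for self-similar shrinkers}, Geom. Dedicata \textbf{151} (2011), 297--303.

\end{thebibliography}

\end{document}
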